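\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jj}{\mathsf{j}}

\title{\large\bf THE DYNAMICAL STRUCTURE FACTOR OF THE CALOGERO--SUTHERLAND MODEL AT ALL COUPLINGS AND LATTICE POINT COUNTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the large $N$ limit of the dynamical structure factor of the Calogero--Sutherland model, or equivalently of circular Dyson Brownian motion, for every real $\beta>0$. It was previously known for rational $\beta$. We write it as a weighted lattice point count, whose limit is an integral over an infinite-dimensional simplex, and we find a M\"obius symmetry of this integral. As consequences we prove a conjecture of Forrester, Jancovici and McAnally on the spectral form factor, show that the form factor is real analytic away from the integers, and determine the threshold power laws with their amplitudes.
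\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\beta>0$ and put $\alpha=2/\beta$. Write $\mathbf{E}_N$ for expectation in the circular $\beta$-ensemble, whose density on $[0,2\pi)^N$ is proportional to $\prod_{i<j}|e^{\mathrm{i}\theta_i}-e^{\mathrm{i}\theta_j}|^\beta$. Let
\begin{align*}
H_N=-\sum_i\partial_{\theta_i}^2-\frac{\beta}{2}\sum_{i\neq j}\cot\left(\frac{\theta_i-\theta_j}{2}\right)\partial_{\theta_i},\qquad p_k=\sum_{j=1}^Ne^{\mathrm{i}k\theta_j}.
\end{align*}
The operator $H_N$ is the Calogero--Sutherland Hamiltonian with coupling $\beta/2$, conjugated by its ground state and with the ground state energy subtracted. Its negative generates circular Dyson Brownian motion. It preserves the finite-dimensional space of homogeneous symmetric polynomials of degree $k$ in the $e^{\mathrm{i}\theta_j}$, and is self-adjoint there. The \emph{dynamical structure factor} is the measure $\mathsf{S}_{N,k}$ on $[0,\infty)$ defined by
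\begin{align*}
\int G(v)\,\mathsf{S}_{N,k}(dv)=\frac1N\,\mathbf{E}_N\left[\overline{p_k}\;G\left(\alpha H_N/N^2\right)p_k\right].
\end{align*}
Its total mass $N^{-1}\mathbf{E}_N|p_k|^2$ is the \emph{spectral form factor}.

The limit is expressed through a random point $\omega=(a,b)$ of the Thoma simplex
\begin{align*}
\Omega=\Big\{a_1\ge a_2\ge\dots\ge0,\ \ b_1\ge b_2\ge\dots\ge0\ :\ \gamma:=1-\sum_ia_i-\sum_jb_j\ge0\Big\}.
\end{align*}
Its law $\PP$, with expectation $\E$, depends only on $\beta$. It is the limit law of the rescaled rows and columns of a partition with the explicit distribution (\ref{Mzero}), and all its moments are given by the recursion (\ref{Recursion}). Set
\begin{align*}
U(r)=\gamma r+\sum_i\frac{ra_i}{1-\alpha ra_i}+\sum_j\frac{rb_j}{1+rb_j},\qquad 0\le r<\frac{1}{\alpha a_1}.
\end{align*}
We shall see that almost surely $U$ increases from $0$ to $\infty$. For $\tau>0$ we can therefore define
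\begin{align*}
r_\tau=U^{-1}(\tau),\qquad V_\tau=r_\tau\,U'(r_\tau).
\end{align*}

\begin{thm}\label{MainTheorem}
Let $\beta>0$ and let $k,N\to\infty$ with $k/N\to\tau\in(0,\infty)$. Then $v\,\mathsf{S}_{N,k}(dv)$ converges weakly to $\alpha\tau^2$ times the law of $V_\tau$, and this law is absolutely continuous. If $\tau\notin\mathbb{N}$, then $\mathsf{S}_{N,k}$ converges weakly to the measure $S_\beta(\tau,v)dv$ given by
\begin{align*}
\int G(v)S_\beta(\tau,v)\,dv=\alpha\tau^2\,\E\left[\frac{G(V_\tau)}{V_\tau}\right].
\end{align*}
In particular, the spectral form factor converges to $S_\beta(\tau)=\alpha\tau^2\,\E[1/V_\tau]$.
\end{thm}

Part (iii) of the next theorem contains the conjecture of Forrester, Jancovici and McAnally \cite{FJM}.

\begin{thm}\label{AnalyticTheorem}
Let $\beta>0$.
\begin{itemize}
\item[(i)] The function $S_\beta(\tau)$ is real analytic on $(0,\infty)\setminus\mathbb{N}$.
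\item[(ii)] The function $\phi_\beta(\tau)=S_\beta(\tau)/(\alpha\tau)$ extends holomorphically from $(0,1)$ to $\mathbb{C}\setminus\left((-\infty,-\beta/2]\cup[1,\infty)\right)$, and $\phi_\beta(\tau)=\phi_{4/\beta}(-2\tau/\beta)$.
\item[(iii)] There are rational numbers $u_{j,g}\ge0$, independent of $\beta$ and with $u_{j,0}=1$, such that the coefficient of $\tau^j$ in $\phi_\beta$ is
\begin{align*}
\mathfrak{c}_j(\alpha)=\sum_{0\le g\le j/2}u_{j,g}\,\alpha^g(1-\alpha)^{j-2g}.
\end{align*}
\item[(iv)] If $\beta>2$, then $\mathfrak{c}_j(\alpha)\sim\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}j^{-2\alpha}$ as $j\to\infty$. For every $\beta\neq2$, the radius of convergence is exactly $\min(1,\beta/2)$.
\end{itemize}
\end{thm}

Our last result describes the two ends of the spectrum.

\begin{thm}\label{ThresholdTheorem}
Let $\tau=m+f$, where $m\ge0$ is an integer and $0<f<1$. The density $S_\beta(\tau,\cdot)$ vanishes outside $[v_-,v_+]$, where $v_-=f(1-f)$ and $v_+=\tau(1+\alpha\tau)$. For a suitable version of it, as $\delta\downarrow0$,
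\begin{align*}
S_\beta(\tau,v_+-\delta)\sim\tau(1+\alpha\tau)^{\beta/2-1}(2\alpha\tau^2)^{-\beta/2}\,\delta^{\beta/2-1}.
\end{align*}
Assume also that none of $\alpha,2\alpha,\dots,m\alpha$ is an integer, which is automatic if $\beta$ is irrational or $\tau<1$. Then
\begin{align*}
S_\beta(\tau,v_-+\delta)\sim\frac{A}{\Gamma(\kappa)}\,\delta^{\kappa-1},\qquad\kappa=\alpha\left(m^2+(m+1)^2\right),
\end{align*}
where
\begin{align*}
A=\frac{\alpha\,\Gamma(1+\alpha)\,\tau^2}{2^{\kappa}\,f^{1+\alpha(m^2+4m+2)}\,(1-f)^{1+\alpha(m^2-2m-1)}}\prod_{j=1}^m\frac{\Gamma(1+j\alpha)^2}{\Gamma(1-j\alpha)^2}.
\end{align*}
\end{thm}

\begin{rmk}
For stationary Dyson Brownian motion, the autocovariance of $p_k/\sqrt N$ at time $\alpha t/N^2$ thus tends to $\alpha\tau^2\E[e^{-tV_\tau}/V_\tau]$. Under the assumptions of Theorem \ref{ThresholdTheorem}, this is asymptotic to $At^{-\kappa}e^{-f(1-f)t}$ as $t\to\infty$.
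\end{rmk}

\begin{rmk}
The function $S_\beta(|\tau|)$ is the structure function of the $\mathsf{Sine}_\beta$ process of unit density. Indeed, the rescaled pair correlations converge boundedly \cite{AN}. Hence $N^{-2}\sum_{k\ne0}\mathbf{E}_N|p_k|^2\delta_{k/N}$ converges vaguely to the Fourier transform of the covariance measure of $\mathsf{Sine}_\beta$. The latter has no atoms, since the truncated pair correlation tends to zero \cite{QV}, and Theorem \ref{MainTheorem} identifies it off the integers.
\end{rmk}

\subsection{Historical overview}

The dynamical density correlations for $\beta=1,2,4$ were found by Simons, Lee and Altshuler \cite{SLA}. Following a conjecture of Haldane \cite{Haldane}, they were computed for rational $\beta$ by Ha \cite{Ha} and by Lesage, Pasquier and Serban \cite{LPS}, using Jack polynomials. For $\beta/2=p/q$ the answer is an integral over $p+q$ variables, so it does not extend to irrational $\beta$ as it stands. Pustilnik \cite{Pustilnik} extracted from it the threshold exponents $\beta/2-1$ and $2/\beta-1$ for $\tau<1$. Such power laws are a central prediction of the theory of nonlinear Luttinger liquids, see \cite{ISG}.

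Forrester, Jancovici and McAnally \cite{FJM} deduced from the rational formula that $\phi_\beta$ is analytic near $0$ and satisfies the duality in Theorem \ref{AnalyticTheorem}(ii). They conjectured that $\mathfrak{c}_j$ is a polynomial of degree $j$ in $\beta/2$, divided by $(\beta/2)^j$, and on this basis they determined it for $j\le9$. Witte and Forrester \cite{WF} recovered low orders from loop equations, and Forrester \cite{ForresterDiff} treated $j=10$.

For general real $\beta$, recent progress concerns equal times and position space. Qu and Valk\'o \cite{QV} represented the pair correlation of $\mathsf{Sine}_\beta$ through a diffusion, and Assiotis and Najnudel \cite{AN} gave formulae for all its correlation functions. Decay bounds were proved in \cite{QV,DM}, the leading large-distance term was found in \cite{BKT}, and analyticity in $\beta$ was shown in \cite{LQVV}. To our knowledge, neither the dynamical structure factor nor analyticity in $\tau$ was known for any irrational $\beta$.

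One step of our approach, the passage from a count to a finite-dimensional volume, follows Assiotis and Keating \cite{AK}, who extended an argument of \cite{KRRR}. They expand a unitary average in symmetric functions, recognise a count of pairs of Gelfand--Tsetlin patterns glued along their top rows and subject to sum constraints, and replace the count by a volume. We use a Jack deformation of this count, and the structure factor appears when the depth of the patterns is continued to zero. The symmetry behind Theorem \ref{MainTheorem} is a change of variables in the weighted volumes at positive integer depth, which survives the continuation. The threshold exponents are weighted dimensions at the vertices of the region of integration.

The weights at non-integer depth are the z-measures of Kerov \cite{Kerov} and of Borodin and Olshanski \cite{BO}, and continuation from integer parameters is a standard device in their theory. Gorodetsky and Rodgers \cite{GR} used z-measures with $\alpha=1$ to extend the asymptotics of \cite{KRRR} to non-integer parameters.

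\subsection{Organization of the paper}

Section 2 expresses $\mathsf{S}_{N,k}$ as a weighted lattice point count. Section 3 passes to the limit, establishes the symmetry and proves Theorem \ref{MainTheorem}. Section 4 contains the proofs of Theorems \ref{AnalyticTheorem} and \ref{ThresholdTheorem}, and ends with the case $\beta=2$.

\section{A combinatorial representation}

\subsection{Preliminaries on partitions and Jack polynomials}

A partition $\lambda$ has rows $\lambda_i$, columns $\lambda'_j$ and size $|\lambda|$. We write $(x)_l=x(x+1)\cdots(x+l-1)$.

\begin{defn}
For a box $\square=(i,j)$ put $c(\square)=(i-1)-\alpha(j-1)$. This is the negative of the usual content. Also put
\begin{align*}
\jj_\lambda=\prod_{(i,j)\in\lambda}\big(\alpha(\lambda_i-j)+\lambda'_j-i+1\big)\big(\alpha(\lambda_i-j)+\lambda'_j-i+\alpha\big).
\end{align*}
\end{defn}

Let $J_\lambda$ be the integral form of the Jack symmetric function with parameter $\alpha$. We need the following standard facts, see \cite[Section VI.10]{Macdonald}, \cite[Chapters 11--13]{ForresterBook} and \cite{JM}. First,
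\begin{align}\label{PowerSum}
p_k=(-1)^{k-1}\alpha k\sum_{|\lambda|=k}\frac{J_\lambda}{\jj_\lambda}\prod_{\square\in\lambda,\ \square\ne(1,1)}c(\square).
\end{align}
In the variables $e^{\mathrm{i}\theta_1},\dots,e^{\mathrm{i}\theta_N}$ we have $J_\lambda=0$ if $\lambda_1'>N$. The remaining $J_\lambda$ are orthogonal, with
\begin{align}\label{Norm}
\mathbf{E}_N|J_\lambda|^2=\jj_\lambda\mathcal{N}_\lambda,\qquad\mathcal{N}_\lambda=\prod_{\square\in\lambda}\frac{N-c(\square)}{N-c(\square)+\alpha-1}.
\end{align}
They are eigenfunctions of $\alpha H_N/N^2$, with eigenvalues
\begin{align}\label{Energy}
v_\lambda=\frac{1}{N^2}\sum_{\square\in\lambda}\big(N-2c(\square)+\alpha-1\big)=\alpha\sum_i\frac{\lambda_i^2}{N^2}+\sum_j\frac{\lambda'_j}{N}\left(1-\frac{\lambda'_j}{N}\right).
\end{align}
Finally, for real $z$ and $\vartheta=z^2/\alpha$, the Cauchy identity gives
\begin{align}\label{Cauchy}
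\sum_{|\lambda|=k}w_z(\lambda)=\frac{(\vartheta)_k}{k!},\qquad\text{where}\quad w_z(\lambda)=\frac{1}{\jj_\lambda}\prod_{\square\in\lambda}\big(z+c(\square)\big)^2.
\end{align}

\subsection{Weighted lattice point representation}

For $\alpha=1$ and $z=n\in\mathbb{N}$ we have $w_n(\lambda)=s_{\lambda'}(1^n)^2$, the number of pairs of Gelfand--Tsetlin patterns of depth $n$ with common top row $\lambda'$. Summing over $|\lambda|=k$ and $\lambda'_1\le N$ counts monotone $n\times n$ integer arrays with entries in $[0,N]$ and one diagonal sum constraint. For $n$ even and $k=nN/2$, this is the count used in \cite{AK} for the second moment of the moments. We need the case $z=0$.

\begin{defn}
For real $z\ne0$ and $k\ge1$, let $M_k^z=k!\,w_z/(\vartheta)_k$, a probability measure on partitions of $k$. Its limit as $z\to0$ is the probability measure
\begin{align}\label{Mzero}
M_k^0(\lambda)=\frac{\alpha k}{\jj_\lambda}\prod_{\square\in\lambda,\ \square\ne(1,1)}c(\square)^2.
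\end{align}
\end{defn}

Transposing $\lambda$ and replacing $\alpha$ by $1/\alpha$ multiplies each $c(\square)$ by $-1/\alpha$ and $\jj_\lambda$ by $\alpha^{-2k}$. Hence it leaves (\ref{Mzero}) unchanged. We refer to this as \emph{duality}.

Formula (\ref{Representation}) below is the expansion of \cite{Ha,LPS} in our notation.

\begin{prop}\label{RepProp}
We have
\begin{align}\label{Representation}
\mathsf{S}_{N,k}=\frac{\alpha k}{N}\sum_{|\lambda|=k,\ \lambda_1'\le N}M_k^0(\lambda)\,\mathcal{N}_\lambda\,\delta_{v_\lambda}.
\end{align}
Moreover $\int v\,\mathsf{S}_{N,k}(dv)=\alpha k^2/N^2$, and every $v_\lambda$ in the sum is at least $f_N(1-f_N)$, where $f_N$ is the fractional part of $k/N$.
\end{prop}

\begin{proof}
The formula follows from (\ref{PowerSum})--(\ref{Energy}). Integration by parts gives $\mathbf{E}_N[\overline{p_k}H_Np_k]=\mathbf{E}_N|\nabla p_k|^2=k^2N$, which is the second claim. For the last one, use (\ref{Energy}). The concave function $\sum_jy_j(1-y_j)$ on the polytope $\{0\le y_j\le1,\ \sum_j y_j=k/N\}$ is smallest at a vertex, where it equals $f_N(1-f_N)$.
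\end{proof}

If $\beta/2=p/q$, then $c(q+1,p+1)=0$, so only $q$ rows and $p$ columns can be long. For irrational $\beta$, every partition has positive weight.

\section{Lattice point count asymptotics}

\subsection{The limiting measures}

We give $\Omega$ the product topology, in which it is compact. To $\omega\in\Omega$ we attach a probability measure on $[-\alpha,1]$ and its moments:
\begin{align*}
\sigma=\sum_jb_j\delta_{b_j}+\sum_ia_i\delta_{-\alpha a_i}+\gamma\delta_0,\qquad q_\ell=\int s^{\ell-1}\sigma(ds).
\end{align*}
Thus $q_1=1$ and $U(r)=\int r(1+rs)^{-1}\sigma(ds)$. The functions $q_\ell$ are continuous and separate points, so polynomials in them are dense in $C(\Omega)$. We write $\lambda/k\to\omega$ if $\lambda_i/k\to a_i$ and $\lambda'_j/k\to b_j$ for all $i,j$.

We use the following theorem of Kerov, Okounkov and Olshanski \cite{KOO}, see also \cite[Section 1]{BO}.

\begin{thm}\label{KOOTheorem}
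Let $\varphi$ be a linear functional on symmetric functions with $\varphi(1)=1$, $\varphi(p_1F)=\varphi(F)$ for all $F$, and $\varphi(J_\lambda)\ge0$ for all $\lambda$. Then there is a unique probability measure on $\Omega$ under which $\varphi(F)$ is the mean of the image of $F$ under $p_\ell\mapsto(-\alpha)^{1-\ell}q_\ell$. If $\lambda$ is a partition of $k$ with distribution $k!\,\alpha^k\varphi(J_\lambda)/\jj_\lambda$, then $\lambda/k$ converges in law to this measure.
\end{thm}

The family $(M_k^z)_k$ arises from such a functional \cite{Kerov,BO}. The relation $\varphi(p_1F)=\varphi(F)$ is an identity between rational functions of $z$, so this holds for every real $z$, including $z=0$. We write $\PP_z$ and $\E_z$ for the limit law and its expectation, and we set $\PP=\PP_0$. Since the $J_\lambda$ span the symmetric functions, we obtain the following.

\begin{itemize}
\item[(R)] For every polynomial $F$ in the $q_\ell$, the function $z\mapsto\E_z[F]$ on $\mathbb{R}$ is rational.
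\end{itemize}

For $\tau b_1<1$, define
\begin{align}\label{Weight}
W_\tau(\omega)=\exp\left((\alpha-1)\int\frac{\log(1-\tau s)}{s}\,\sigma(ds)\right).
\end{align}
Equivalently, $W_\tau=e^{(1-\alpha)\tau\gamma}\prod_i(1+\alpha\tau a_i)^{1/\alpha-1}\prod_j(1-\tau b_j)^{\alpha-1}$.

\begin{lem}\label{BoxLemma}
Suppose that $|\lambda|=k\to\infty$, $\lambda/k\to\omega$ and $k/N\to\tau$. Then $v_\lambda\to\tau(1-\tau q_2)$. If $\tau b_1<1$, then also $\mathcal{N}_\lambda\to W_\tau(\omega)$.
\end{lem}

\begin{proof}
Consider the empirical measure of the $k$ numbers $c(\square)/k$, and fix $L$. In the limit, row $i\le L$ contributes mass $a_i$ spread uniformly on $[-\alpha a_i,0]$, and column $j\le L$ contributes mass $b_j$ spread uniformly on $[0,b_j]$. These rows and columns share at most $L^2$ boxes. Every other box has $|c(\square)|/k\le(1+\alpha)/L$. Letting $L\to\infty$, we see that the empirical measure converges to the law of $sX$, where $s\sim\sigma$ and $X$ is independent and uniform on $[0,1]$.

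The first claim now follows from (\ref{Energy}). If $\tau b_1<1$, then $(N-c(\square))/N$ is bounded away from zero. So $\log\mathcal{N}_\lambda=(1-\alpha)\sum_\square(N-c(\square))^{-1}+o(1)$, which tends to $\log W_\tau$.
\end{proof}

Next we replace lattice sums over the first $n$ columns by integrals. Write $\Delta(b)=\prod_{i<j\le n}(b_i-b_j)$ and
\begin{align*}
C_n=\alpha\,\Gamma(\alpha)^n\prod_{j=1}^{n-1}\Gamma(-j\alpha)^{-2},
\end{align*}
where $1/\Gamma$ vanishes at the poles of $\Gamma$.

\begin{prop}\label{VolumeProp}
Let $n\ge1$ and $\varepsilon=1-b_1-\dots-b_n$.
\begin{itemize}
\item[(i)] The measure $\PP_{n\alpha}$ is carried by the simplex $\varepsilon=0$, where its density is proportional to $\Delta(b)^{2\alpha}\prod_{j\le n}b_j^{\alpha-1}$.
\item[(ii)] Under $\PP$ we have $\varepsilon>0$ almost surely on $\{b_n>0\}$. Let $\omega'\in\Omega$ be obtained by deleting $b_1,\dots,b_n$ and dividing the other coordinates by $\varepsilon$. On $\{b_n>0\}$, the law of $(b_1,\dots,b_n,\omega')$ is
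\begin{align}\label{Density}
\varrho(b,\omega')\,\frac{C_n\,\varepsilon^{n^2\alpha-1}}{\Gamma(n^2\alpha)}\,\Delta(b)^{2\alpha}\prod_{j=1}^nb_j^{-1-(2n-1)\alpha}\,db\;\PP_{-n\alpha}(d\omega'),
\end{align}
where $\max(0,1-C\varepsilon/b_n)\le\varrho\le1$ for some $C=C(n,\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\lambda$ consist of a first column of length $l$ followed by a partition $\mu$. The hooks of $\mu$ are unaffected by the first column, and the box $(i,1)$ has arm $\mu_i$ and leg $l-i$. Telescoping along the rows of $\mu$ gives
\begin{align}\label{Column}
w_z(\lambda)=\frac{(z)_l^2}{l!\,(\alpha)_l}\,w_{z-\alpha}(\mu)\prod_{\square\in\mu}R\big(l-c(\square)\big),\qquad R(x)=\frac{x(x+\alpha-1)}{(x+\alpha)(x+2\alpha-1)},
\end{align}
where $c$ is computed in $\mu$. All arguments of $R$ are at least $1$. For $x\ge1$ we have $0<R(x)<1$ and $R(x)=1-2\alpha/x+O(x^{-2})$. Also,
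\begin{align}\label{Stirling}
\frac{(z)_l^2}{l!\,(\alpha)_l}=(1+o(1))\frac{\Gamma(\alpha)}{\Gamma(z)^2}\,l^{2z-\alpha-1},\qquad l\to\infty.
\end{align}

Apply (\ref{Column}) $n$ times. Let $l_1,\dots,l_n$ be the first $n$ column lengths, let $\mu$ now denote what remains, and put $d=|\mu|$. Suppose that $l_j/k\to b_j$ with $b_1>\dots>b_n>0$. For $i<j\le n$, the factors $R$ produced by the boxes of column $j$ when column $i$ is removed have product tending to $(1-b_j/b_i)^{2\alpha}$, locally uniformly in $b$. The factors produced by the boxes of $\mu$ have arguments at least $l_n-d$. Their product therefore lies between $1-Cd/l_n$ and $1$, for some $C\ge2$.

(i) For $z=n\alpha$ only $\mu=\emptyset$ contributes, because $w_0(\mu)=0$ otherwise. Put $e_j=(2n-2j+1)\alpha$, so that $\sum_j e_j=\vartheta$. By (\ref{Stirling}),
\begin{align*}
k^{n-1}M_k^{n\alpha}(\lambda)\to\mathrm{const}\cdot\prod_jb_j^{e_j-1}\prod_{i<j}(1-b_j/b_i)^{2\alpha},
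\end{align*}
which is the stated density. So the Riemann sums converge on compact subsets of the interior. Since $R\le1$, the measure $M^{n\alpha}_k$ is bounded by a constant times the Dirichlet-multinomial law with parameters $e_j$. Hence no mass accumulates on the boundary.

(ii) Let $\vartheta=n^2\alpha$. Recall that $M^0_k=\lim_{z\to0}\alpha k\,w_z/z^2$. The first column thus contributes
\begin{align*}
\frac{\alpha k\,(l_1-1)!^2}{l_1!\,(\alpha)_{l_1}}\sim\alpha k\,\Gamma(\alpha)\,l_1^{-1-\alpha}.
\end{align*}
Column $j\ge2$ contributes (\ref{Stirling}) with $z=-(j-1)\alpha$. By (\ref{Cauchy}), the remainder contributes $M_d^{-n\alpha}(\mu)(\vartheta)_d/d!$.

Fix $\eta>0$. Since $R\le1$, on $\{l_n\ge\eta k\}$ we have
\begin{align*}
M_k^0(\lambda)\le C_\eta\,k^{1-n-\vartheta}\,\frac{(\vartheta)_d}{d!}\,M_d^{-n\alpha}(\mu).
\end{align*}
The part of this set where $d\le\delta k$, or where two of the $l_j$ differ by at most $\delta k$, therefore has limiting mass $O_\eta(\delta^\vartheta+\delta)$. So on $\{b_n>0\}$ we have almost surely $\varepsilon>0$ and $b_1>\dots>b_n$.

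On compact subsets of this open region, $M_k^0(\lambda)$ equals $(1+o(1))k^{-n}M_d^{-n\alpha}(\mu)$, times the explicit function of $b=l/k$ in (\ref{Density}), times a factor between $\max(0,1-Cd/l_n)$ and $1$. This also covers the pairs with $\mu'_1>l_n$, which do not form a partition, because they have $d>l_n$. Finally, $d\to\infty$ on these compact sets, so $M_d^{-n\alpha}$ converges to $\PP_{-n\alpha}$. The upper and lower bounds pass to the limit and give (\ref{Density}).
\end{proof}

By (ii), almost surely no finite sum of the $b_j$ equals $1$. Thus $a_1>0$, or $\gamma>0$, or infinitely many $b_j$ are positive. In each case the strictly increasing function $U$ is unbounded, as claimed in the introduction.

\subsection{A M\"obius symmetry}

We identify a point $(\rho,\omega)$ of the cone $(0,\infty)\times\Omega$ with the measure
\begin{align*}
\xi=\sum_jy_j\delta_{y_j}+\sum_ix_i\delta_{-\alpha x_i}+\rho\gamma\,\delta_0,\qquad x=\rho a,\quad y=\rho b,
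\end{align*}
whose mass is $|\xi|=\rho$. For real $h$, let $D_h$ be the set of $\xi$ such that $1+hs>0$ on the support of $\xi$. For $\xi\in D_h$, let $g_h\xi$ be the image of $(1+hs)^{-1}\xi(ds)$ under $s\mapsto s/(1+hs)$. In coordinates,
\begin{align*}
x_i\mapsto\frac{x_i}{1-h\alpha x_i},\qquad y_j\mapsto\frac{y_j}{1+hy_j},
\end{align*}
and the atom at $0$ is unchanged. The map $g_h$ is a bijection from $D_h$ to $D_{-h}$, and $g_hg_{h'}=g_{h+h'}$ wherever the left side is defined.

Since $|g_1(r,\omega)|=U(r)$, we can define $T_\tau\omega\in\Omega$ by $g_1(r_\tau,\omega)=(\tau,T_\tau\omega)$. From the definitions,
\begin{align}\label{TFormula}
q_\ell(T_\tau\omega)=\left(\frac{r_\tau}{\tau}\right)^\ell\int\frac{s^{\ell-1}\,\sigma(ds)}{(1+r_\tau s)^\ell},\qquad V_\tau(\omega)=\tau\big(1-\tau q_2(T_\tau\omega)\big).
\end{align}
The following is the main step of the proof.

\begin{prop}\label{SymmetryProp}
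For every $\tau>0$, the law of $T_\tau\omega$ under $\PP$ is
\begin{align*}
(1-\tau q_2)\,W_\tau\,\mathbf{1}(\tau b_1<1)\,\PP(d\omega).
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: finite dimension.} Let $z=n\alpha$ and $\vartheta=z^2/\alpha$. By Proposition \ref{VolumeProp}(i), the measure $\rho^{\vartheta-1}d\rho\,\PP_z(d\omega)$ is a constant multiple of $\Delta(y)^{2\alpha}\prod_{j\le n}y_j^{\alpha-1}dy$. Its image under $g_1$ is found by substituting $y_j/(1-y_j)$ for $y_j$. This multiplies the density by
\begin{align*}
\prod_j(1-y_j)^{-(\alpha-1)-2\alpha(n-1)-2}=\prod_j(1-y_j)^{\alpha-1-2z}.
\end{align*}
For fixed $\omega$, the substitution $\tau=U(r)$ gives $dr/r=d\tau/V_\tau$. Hence, for every polynomial $F$ in the $q_\ell$ and almost every $\tau\in(0,1)$,
\begin{align}\label{SliceIdentity}
\E_z\left[\left(\frac{r_\tau}{\tau}\right)^{z^2/\alpha}\frac{\tau}{V_\tau}F(T_\tau\omega)\right]=\E_z\left[F(\omega)\exp\left((\alpha-1-2z)\int\frac{\log(1-\tau s)}{s}\sigma(ds)\right)\right].
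\end{align}

\emph{Step 2: continuation to $z=0$.} We have $U(r)=r-q_2r^2+q_3r^3-\cdots$ with $|q_\ell|\le\max(1,\alpha)^{\ell-1}$. So there is $0<\tau_0<\min(1,1/\alpha)$, depending only on $\alpha$, with the following property. For every $\omega$, the functions $r_\tau/\tau$ and $V_\tau/\tau$ are holomorphic and within $1/2$ of $1$ on $|\tau|<\tau_0$, and each $q_\ell(T_\tau\omega)$ is holomorphic there and bounded uniformly in $\omega$. The Taylor coefficients of all these functions are polynomials in the $q_\ell(\omega)$.

For every real $z$, both sides of (\ref{SliceIdentity}) are therefore holomorphic on $|\tau|<\tau_0$. By (R), their Taylor coefficients are rational in $z$. They agree for $z\in\alpha\mathbb{N}$, and hence for $z=0$. By density, the identity at $z=0$ holds for all bounded Borel $F$ when $0<\tau<\tau_0$.

\emph{Step 3: iteration.} Let $\mathfrak{m}=\rho^{-1}d\rho\,\PP(d\omega)$, and for $\xi\in D_{-h}$ put
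\begin{align*}
\mathcal{W}_h(\xi)=\exp\left((\alpha-1)\int\frac{\log(1-hs)}{s}\,\xi(ds)\right).
\end{align*}
Integrating the result of Step 2 against $d\tau/\tau$ gives the case $h=1$ of
\begin{align}\label{Local}
\mathfrak{m}(g_{-h}B)=\int_B\mathcal{W}_h\,d\mathfrak{m}\qquad\text{for Borel sets }B\subset\{h|\xi|<\tau_0\}.
\end{align}
The dilation $\rho\mapsto h\rho$ preserves $\mathfrak{m}$, conjugates $g_h$ to $g_1$, and carries $\mathcal{W}_h$ to $\mathcal{W}_1$. So (\ref{Local}) holds for all $h>0$. Atom by atom, one checks that
\begin{align}\label{Cocycle}
\mathcal{W}_{h+h'}(\xi)=\mathcal{W}_h(\xi)\,\mathcal{W}_{h'}(g_{-h}\xi).
\end{align}
Now let $B\subset\{|\xi|\le L,\ y_1\le1-1/L\}$. Then $|g_{-h}\xi|\le L^2$ for $\xi\in B$ and $0\le h\le1$. Choose an integer $K>L^2/\tau_0$, apply (\ref{Local}) $K$ times with $h=1/K$, and use (\ref{Cocycle}). This gives $\mathfrak{m}(g_{-1}B)=\int_B\mathcal{W}_1\,d\mathfrak{m}$. Letting $L\to\infty$, we obtain the same for every Borel set $B\subset D_{-1}$.

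\emph{Step 4: fixing $\tau$.} Step 3 says that, for every Borel function $\Phi\ge0$,
\begin{align*}
\int_0^\infty\E\left[\frac{\Phi(\tau,T_\tau\omega)}{V_\tau}\right]d\tau=\int_0^\infty\E\big[\Phi(\tau,\omega)W_\tau\mathbf{1}(\tau b_1<1)\big]\frac{d\tau}{\tau}.
\end{align*}
Using (\ref{TFormula}), we deduce that for each continuous $F\ge0$ and almost every $\tau$,
\begin{align*}
\E[F(T_\tau\omega)]=\E\big[F(\omega)(1-\tau q_2)W_\tau\mathbf{1}(\tau b_1<1)\big].
\end{align*}
Fix $\tau_1>0$ and let $F$ have compact support in the open set $\{\tau_1b_1<1\}$. By bounded convergence both sides are continuous in $\tau$ near $\tau_1$, so they agree at $\tau_1$. Since $g_1$ takes values in $D_{-1}$, the point $T_{\tau_1}\omega$ always lies in this open set. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
By Theorem \ref{KOOTheorem} and Skorokhod's theorem, we may couple $\lambda\sim M_k^0$ and $\omega\sim\PP$ so that $\lambda/k\to\omega$ almost surely. Consider the non-negative random variables
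\begin{align*}
X_N=\frac Nk\,v_\lambda\,\mathcal{N}_\lambda\,\mathbf{1}(\lambda_1'\le N),\qquad X=(1-\tau q_2)\,W_\tau\,\mathbf{1}(\tau b_1<1).
\end{align*}
Lemma \ref{BoxLemma} gives $\liminf X_N\ge X$. Propositions \ref{RepProp} and \ref{SymmetryProp} give $\E X_N=1=\E X$. Hence $\E|X_N-X|=2\,\E(X-X_N)_+\to0$ by dominated convergence. For bounded continuous $G$, it follows that
\begin{align*}
\int G(v)\,v\,\mathsf{S}_{N,k}(dv)=\frac{\alpha k^2}{N^2}\E[X_NG(v_\lambda)]\longrightarrow\alpha\tau^2\,\E\big[X\,G(\tau(1-\tau q_2))\big].
\end{align*}
By Proposition \ref{SymmetryProp} and (\ref{TFormula}), the limit is $\alpha\tau^2\E[G(V_\tau)]$.

If $\tau$ has fractional part $f>0$, then Proposition \ref{RepProp} keeps $v_\lambda$ away from zero and gives $V_\tau\ge f(1-f)$ almost surely. We may therefore divide by $v$. This proves the convergence of $\mathsf{S}_{N,k}$, and gives a second formula for the limit:
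\begin{align}\label{SecondFormula}
\lim\int G\,d\mathsf{S}_{N,k}=\alpha\tau\,\E\big[G(\tau(1-\tau q_2))\,W_\tau\,\mathbf{1}(\tau b_1<1)\big].
\end{align}

For absolute continuity, it suffices by Proposition \ref{SymmetryProp} to show that $q_2$ has a density under $\PP$. On $\{b_1>0\}$ this follows from Proposition \ref{VolumeProp}(ii) with $n=1$, because $q_2=b_1^2+(1-b_1)^2q_2(\omega')$ is a non-constant polynomial in $b_1$ for every $\omega'$. On $\{a_1>0\}$ it follows by duality. Only the point $\omega_0$ with $\gamma=1$ remains. It is its own unique preimage under $T_\tau$, so Proposition \ref{SymmetryProp} gives $\PP(\omega_0)=e^{(1-\alpha)\tau}\PP(\omega_0)$. Hence $\PP(\omega_0)=0$ if $\alpha\neq1$. If $\alpha=1$, then $M_k^0$ is carried by hooks, so $\gamma=0$ almost surely.
\end{proof}

\section{On the limiting structure factor}

\subsection{Analyticity and the Taylor coefficients}

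We first compute the moments of $\PP$, again by continuation from finite dimension. We give $q_\ell$ degree $\ell$.

\begin{prop}\label{RecursionProp}
Let $\ell\ge1$, let $F$ be a monomial in $q_2,q_3,\dots$, and put $d=\ell+\deg F$. Then
\begin{align}\label{Recursion}
d\,\E[q_{\ell+1}F]=(1-\alpha)\ell\,\E[q_\ell F]+\alpha\sum_{i=1}^{\ell-1}\E[q_iq_{\ell-i}F]+\sum_{i\ge2}i\,\E\left[q_{i+\ell}\frac{\partial F}{\partial q_i}\right].
\end{align}
\end{prop}

\begin{proof}
Let $z=n\alpha$. Consider the probability density proportional to $|\Delta(y)|^{2\alpha}\prod_jy_j^{\alpha-1}e^{-y_j}$ on $(0,\infty)^n$, and for the moment let $q_i=\sum_jy_j^i$. The vector field $\sum_jy_j^{\ell+1}\partial_{y_j}$ sends $q_i$ to $iq_{i+\ell}$. Its divergence with respect to this density is
\begin{align*}
\big((1-\alpha)\ell+2z\big)q_\ell+\alpha\sum_{i=1}^{\ell-1}q_iq_{\ell-i}-q_{\ell+1}.
\end{align*}
By Proposition \ref{VolumeProp}(i), the mean of a homogeneous polynomial of degree $d$ is $(\vartheta)_d$ times its mean under $\PP_z$. Integration by parts thus gives (\ref{Recursion}) for $\E_z$, with $d+z^2/\alpha$ in place of $d$ and $(1-\alpha)\ell+2z$ in place of $(1-\alpha)\ell$. By (R) we may put $z=0$.
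\end{proof}

\begin{proof}[Proof of Theorem \ref{AnalyticTheorem}]
(i) Fix $\tau$ with fractional part $f>0$. The measure $\xi=g_1(r_\tau,\omega)$ has mass $\tau$ and is supported in $[-\alpha\tau,1]$. Consider
\begin{align*}
\psi(\zeta)=U(r_\tau e^\zeta)=\int\frac{e^\zeta\,\xi(ds)}{1+(e^\zeta-1)s}.
\end{align*}
This function is holomorphic and bounded on a disc around $0$, with radius and bound independent of $\omega$. Moreover $\psi(0)=\tau$ and $\psi'(0)=V_\tau\ge f(1-f)$ almost surely. Hence $\psi^{-1}$ is holomorphic and uniformly bounded on a deterministic disc around $\tau$. At real points $\tau'$ of this disc, its derivative is $1/V_{\tau'}$. Taking expectations proves (i).

(ii) and (iii). By (\ref{SecondFormula}), $\phi_\beta(\tau)=\E[W_\tau]$ for $0<\tau<1$. Since $\sigma$ is supported in $[-\alpha,1]$, formula (\ref{Weight}) defines a holomorphic function on the slit plane, locally bounded uniformly in $\omega$. This gives the extension. Near $0$,
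\begin{align}\label{Series}
\phi_\beta(\tau)=\E\left[\exp\left((1-\alpha)\sum_{\ell\ge1}\frac{q_\ell\,\tau^\ell}{\ell}\right)\right].
\end{align}
Let $\mathcal{C}_j$ be the set of non-negative rational combinations of the polynomials $\alpha^g(1-\alpha)^{j-2g}$, $0\le g\le j/2$. Then $(1-\alpha)\mathcal{C}_{j-1}$ and $\alpha\,\mathcal{C}_{j-2}$ lie in $\mathcal{C}_j$. Give $q_\ell$ \emph{order} $\ell-1$. If $q_{\ell+1}F$ has order $j$, then the three kinds of monomials on the right of (\ref{Recursion}) have orders $j-1$, $j-2$ and $j$ respectively, and all have smaller degree. By induction on the degree, the mean of a monomial of order $j$ lies in $\mathcal{C}_j$. The same induction shows that this polynomial equals $1$ at $\alpha=0$.

The coefficient of $\tau^j$ in (\ref{Series}) is a positive rational combination of terms $(1-\alpha)^n\E[q_{\ell_1}\cdots q_{\ell_n}]$ with $\ell_1+\dots+\ell_n=j$. Each of these lies in $\mathcal{C}_j$. At $\alpha=0$ the series becomes $1/(1-\tau)$, so $u_{j,0}=1$. This proves (iii). It follows that $\mathfrak{c}_j(\alpha)=(-\alpha)^j\mathfrak{c}_j(1/\alpha)$, which is the functional equation in (ii).

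(iv) Let $\alpha<1$ and $\varepsilon=1-b_1$. On $\{\varepsilon>1/4\}$, the function $W_\tau$ is uniformly bounded on a fixed disc of radius greater than $1$. So this event contributes an exponentially small amount to $\mathfrak{c}_j$.

On $\{\varepsilon\le1/4\}$, write $W_\tau=(1-\tau b_1)^{\alpha-1}B(\tau)$. Here $B(0)=1$ and $B=1+O(\varepsilon)$ on $|\tau|\le2$, so the coefficient of $\tau^i$ in $B$ is $O(\varepsilon2^{-i})$ for $i\ge1$. The coefficient of $\tau^j$ in $W_\tau$ is therefore
\begin{align*}
(1+O(\varepsilon))\,\frac{(1-\alpha)_j}{j!}\,b_1^j,
\end{align*}
uniformly in $j$. By Proposition \ref{VolumeProp}(ii), $\varepsilon$ has density $\alpha\varepsilon^{\alpha-1}(1+O(\varepsilon))$ on $(0,1/4)$. Integrating gives $\mathfrak{c}_j\sim\Gamma(1+\alpha)j^{-2\alpha}/\Gamma(1-\alpha)$, so the radius of convergence is $1$. The case $\alpha>1$ follows from the functional equation.
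\end{proof}

\begin{rmk}
The recursion gives $\mathfrak{c}_1=1-\alpha$, $\mathfrak{c}_2=(1-\alpha)^2$ and
\begin{align*}
\mathfrak{c}_3=(1-\alpha)\left(1-\tfrac{11}{6}\alpha+\alpha^2\right),\qquad\mathfrak{c}_4=(1-\alpha)^2\left(1-\tfrac32\alpha+\alpha^2\right),
\end{align*}
in agreement with \cite{FJM}. The polynomials computed there have all their zeros on the unit circle. The positivity of the $u_{j,g}$ is necessary for this to hold for every $j$, but we do not prove that stronger statement.
\end{rmk}

\subsection{Behaviour at the thresholds}

\begin{proof}[Proof of Theorem \ref{ThresholdTheorem}]
Put $x=\tau a$ and $y=\tau b$. By (\ref{SecondFormula}), $S_\beta(\tau,v)dv$ is the image of the measure $\alpha\tau W_\tau\mathbf{1}(y_1<1)\PP$ under the continuous function
\begin{align*}
v=\tau+\alpha\sum_ix_i^2-\sum_jy_j^2.
\end{align*}
On the compact set $\{y_1\le1\}$, the maximum of $v$ is $v_+$, attained only at $a_1=1$. The minimum is $v_-$, attained only at $y=(1,\dots,1,f,0,\dots)$ with $m$ ones. It is thus enough to study small neighbourhoods of these two points.

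Near the minimum, apply Proposition \ref{VolumeProp}(ii) with $n=m+1$. Our assumption on $\alpha$ says that $C_n\ne0$. Use the coordinates
\begin{align*}
\eta_j=1-y_j\quad(1\le j\le m),\qquad\eta_0=\tau\varepsilon,
\end{align*}
so that $\eta_0>0$, $0<\eta_1<\dots<\eta_m$ and $y_n=f+\sum_{j=1}^m\eta_j-\eta_0$. Then
\begin{align*}
v-v_-=\Lambda+Q,\qquad\Lambda=2f\eta_0+2(1-f)\sum_{j=1}^m\eta_j,
\end{align*}
where $Q$ is a quadratic form in $\eta$ with coefficients bounded uniformly in $\omega'$.

Apart from $\varrho$, the measure (\ref{Density}) is homogeneous of degree $-1$ in $(b,\varepsilon)$, so passing from $b$ to $y$ produces a factor $\tau$. As $\eta\to0$, uniformly in $\omega'$, the measure $\alpha\tau W_\tau\PP$ is therefore $1+o(1)$ times
\begin{align}\label{Model}
K\,\frac{\eta_0^{n^2\alpha-1}}{\Gamma(n^2\alpha)}\prod_{j=1}^m\eta_j^{\alpha-1}\prod_{1\le i<j\le m}(\eta_j-\eta_i)^{2\alpha}\,d\eta\;\PP_{-n\alpha}(d\omega'),
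\end{align}
where $K=\alpha\tau^2C_n\,f^{-1-(2m+1)\alpha}(1-f)^{(2m+1)\alpha-1}$.

The measure (\ref{Model}) is homogeneous in $\eta$ of degree $n^2\alpha+m^2\alpha=\kappa$. So it is the product of $A\Lambda^{\kappa-1}d\Lambda/\Gamma(\kappa)$ and a probability measure on the pairs $(\eta/\Lambda,\omega')$, where $A$ is the integral of $e^{-\Lambda}$ against (\ref{Model}). The Laguerre form of the Selberg integral \cite{ForresterBook} gives
\begin{align*}
A=K\,(2f)^{-n^2\alpha}\,\big(2(1-f)\big)^{-m^2\alpha}\prod_{j=1}^m\frac{\Gamma(j\alpha)^2}{\Gamma(\alpha)}.
\end{align*}
This is the stated constant, since $\Gamma(j\alpha)/\Gamma(-j\alpha)=-\Gamma(1+j\alpha)/\Gamma(1-j\alpha)$. Along each ray, $v-v_-=\Lambda+O(\Lambda^2)$ and $dv/d\Lambda=1+O(\Lambda)$, uniformly. Changing variables from $\Lambda$ to $v$ gives the asymptotics at $v_-$.

Near the maximum, put $\varepsilon=1-a_1$. By duality and Proposition \ref{VolumeProp}(ii), $\PP$ is $1+O(\varepsilon)$ times the product of $\alpha^{-1}\varepsilon^{1/\alpha-1}d\varepsilon$ and a probability measure for the remaining rescaled coordinates. When these are fixed, $v_+-v$ equals $2\alpha\tau^2\varepsilon$ plus a bounded constant times $\varepsilon^2$. Also $W_\tau\to(1+\alpha\tau)^{1/\alpha-1}$ uniformly as $\varepsilon\to0$. Changing variables from $\varepsilon$ to $v$ gives the asymptotics at $v_+$.
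\end{proof}

\subsection{The case $\beta=2$}

As a check, we recover the free fermion answer from Theorem \ref{MainTheorem}. For $\alpha=1$, the measure (\ref{Mzero}) is uniform on the $k$ hooks. So $a_1+b_1=1$, and $u=a_1-b_1$ is uniform on $[-1,1]$. The equation $U(r)=\tau$ is quadratic, and solving it gives $V_\tau=\tau\sqrt{1+2\tau u+\tau^2}$. Hence $S_2(\tau,v)=1/(2\tau)$ for $\tau|1-\tau|<v<\tau(1+\tau)$, and
\begin{align*}
S_2(\tau)=\frac{\tau}{2}\int_{-1}^1\frac{du}{\sqrt{1+2\tau u+\tau^2}}=\min(\tau,1),
\end{align*}
which is the form factor of Haar distributed unitary matrices.

\end{document}
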